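\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Notation}
\newtheorem*{conj}{Conjecture}

\newcommand{\mr}[1]{\mathrm{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\spe}{\mathrm{sp}}

\begin{document}

\title[The generalized Mumford conjecture]{The generalized Mumford conjecture in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dan and Kaur proved that the cohomology ring of the moduli space of rank $2$ stable sheaves with fixed odd degree determinant on an irreducible curve with one node is the monodromy invariant part of the corresponding ring for a nearby smooth curve. We decide this statement, the generalized Mumford conjecture, for every coprime rank and degree and every irreducible nodal curve of genus at least $2$. It is true in ranks $2$ and $3$, where we obtain generators, relations and the Hodge-Poincar\'e polynomial. It is false in every rank at least $4$: the first failure is in degree $6$, where the defect equals the number of nodes.
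\end{abstract}

\maketitle

\section{Introduction}

We work over $\mb{C}$, and cohomology has rational coefficients. Let $C$ be a smooth, projective curve of genus $g\ge 2$ and let $n\ge 2$ and $d$ be coprime integers. Denote by $M$ the moduli space of stable bundles of rank $n$ on $C$ with a fixed determinant of degree $d$. By Newstead \cite{New} for $n=2$ and by Atiyah and Bott \cite{AB} in general, the ring $H^*(M)$ is generated by classes
\[\alpha_r\in H^{2r-2}(M),\qquad \beta_r\in H^{2r}(M),\qquad \psi_r(e)\in H^{2r-1}(M)\qquad (2\le r\le n),\]
where $\psi_r(e)$ depends linearly on $e\in H^1(C)$. Write $H^*(M)=R/I$, with $R$ the free graded-commutative algebra on these generators. For $n=2$, Mumford conjectured a set of generators of $I$, and Kirwan \cite{Kir} proved the conjecture (see also \cite{KN}). Earl and Kirwan \cite{EK2} gave a complete set of relations in every rank.

Now let $X_0$ be an irreducible projective curve of arithmetic genus $g$ whose singularities are $\delta\ge 1$ nodes, and let $\mc{L}_0$ be an invertible sheaf of degree $d$ on $X_0$. Choose a $\delta$-parameter family $(\mc{X},\mc{L})\to B$ with central fiber $(X_0,\mc{L}_0)$ which smooths the nodes independently, and take for $C$ a nearby smooth fiber. In Simpson's relative moduli space of stable sheaves of rank $n$ and degree $d$ \cite{Sim}, consider the closure of the locus of bundles with determinant $\mc{L}$ on the smooth fibers. Denote its normalization by $\mc{U}$, and the central fiber of $\mc{U}$ by $U_{X_0}(n,\mc{L}_0)$. For $n\le 3$, this fiber is the normalization of the closure of the locus of stable bundles on $X_0$ with determinant $\mc{L}_0$. If moreover $n=2$ or $\delta=1$, it is homeomorphic to that closure (Corollary \ref{cor:smooth}), which is the moduli space studied in \cite{Sun, Bh2, DK}.

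There is a symplectic basis $a_1,\dots,a_g,b_1,\dots,b_g$ of $H^1(C)$ such that the monodromy $T_s$ attached to the $s$-th node sends $b_s$ to $b_s+a_s$ and fixes the other basis vectors. A superscript $\mon$ will denote the invariants of $T_1,\dots,T_\delta$. Dan and Kaur \cite{DK} formulated and proved the following statement for $n=2$ and $\delta=1$.

\begin{conj}[Generalized Mumford conjecture]
The specialization morphism
\[\spe:H^*(U_{X_0}(n,\mc{L}_0))\longrightarrow H^*(M)^{\mon}=R^{\mon}/I^{\mon}\]
is an isomorphism of graded rings.
\end{conj}

Later work on the cohomology of these degenerations, such as \cite{BDK} and \cite{Das}, concerns Gieseker's moduli space, again in rank $2$ and for one node. In rank $1$, the analogous statement for the compactified Jacobian is a special case of the support theorems of Maulik and Yun \cite{MY} and of Migliorini and Shende \cite{MS}. Our main result settles the conjecture in every case.

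\begin{thm}[see Theorems \ref{th:true} and \ref{th:false}]\label{th:main}
Let $g\ge 2$, $1\le\delta\le g$ and $\gcd(n,d)=1$. The generalized Mumford conjecture holds if and only if $n\le 3$. More precisely:
\begin{enumerate}
\item If $n=2$ or $n=3$, then $\spe$ is an isomorphism of graded rings and of mixed Hodge structures. The ring $H^*(U_{X_0}(n,\mc{L}_0))$ is generated by $\alpha_r$, $\beta_r$, the classes $\psi_r(e)$ for $e\in H^1(C)^{\mon}$, and the classes
\[\psi_r(a_s)\psi_{r'}(b_s)+\psi_{r'}(a_s)\psi_r(b_s)\qquad(2\le r\le r'\le n,\ 1\le s\le\delta).\]
\item If $n\ge 4$, then $\spe$ is an isomorphism in degrees at most $5$. In degree $6$ it is injective, and the $\delta$ classes $\psi_2(a_s)\psi_2(b_s)$ form a basis of its cokernel. In particular, the two graded rings are not even abstractly isomorphic.
\end{enumerate}
\end{thm}

For $n\ge4$ we do not determine the cohomology above degree $6$. For $n\le 3$ we also compute all the Hodge numbers. Given a graded mixed Hodge structure $H$, set
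\[P(H):=\sum_{m,i,j}\dim(\mr{Gr}^W_{i+j}H^m)^{i,j}\,x^iy^j\tau^m .\]
Put $q:=xy\tau^2$ and
\begin{align*}
\eta(z,w)&:=1+\tau(z+w)+\tau^2zw+q(z^2+zw+w^2)+\tau qzw(z+w)+q^2z^2w^2,\\
Z(z,w)&:=\big((1+x\tau z)(1+y\tau z)(1+x\tau w)(1+y\tau w)\big)^{g-\delta}\,\eta(z,w)^\delta .
\end{align*}

\begin{thm}[see \S\ref{sec:hodge}]\label{th:hodge}
The Hodge-Poincar\'e polynomials in ranks $2$ and $3$ are
\begin{align*}
P(H^*(U_{X_0}(2,\mc{L}_0)))&=\frac{Z(q,0)-q^gZ(1,0)}{(1-q)(1-q^2)},\\
P(H^*(U_{X_0}(3,\mc{L}_0)))&=\frac{Z(q,q^2)-q^{2g-1}(1+q)^2Z(1,q)+q^{3g-1}(1+q+q^2)Z(1,1)}{(1-q)(1-q^2)^2(1-q^3)}.
\end{align*}
\end{thm}

Setting $\delta=1$ and $\tau=1$ in the first formula gives \cite[Theorem 1.2]{DK}.

Let us describe the proof. The argument of \cite{DK} rests on the explicit geometry of the two components of Gieseker's space in rank $2$. We work with $\mc{U}$ directly. At each node its local model is a space of pairs of square matrices with $PQ=QP=t$ and $\det P=t^j$. For $n\le3$ only the cases $\det P=t$ and $\det Q=t$ occur, so that $\mc{U}$ is smooth. The decomposition theorem then shows that $\spe$ is onto, with a pure kernel. Purity allows us to extend a class in the kernel to the stack of all torsion-free sheaves, stable or not. On this stack, torus localization reduces its vanishing to a statement about direct sums of rank one sheaves, which we check by counting. For $n\ge 4$, every class of degree $6$ still extends to the stack, and we test it on direct sums of two rank $2$ sheaves. There it has to be invariant under the monodromy of each summand separately, and $\psi_2(a_s)\psi_2(b_s)$ is not. Thus the threshold comes from the inclusion $\mr{SL}_2\times\mr{SL}_2\subset\mr{SL}_4$.

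{\bf Outline:} \S\ref{sec:prelim} collects facts on monodromy invariants and on stacks of bundles. In \S\ref{sec:local} we find the local structure of $\mc{U}$. In \S\ref{sec:split} we treat split sheaves. In \S\ref{sec:true} we prove the conjecture in ranks $2$ and $3$, and in \S\ref{sec:hodge} we deduce Theorem \ref{th:hodge}. In \S\ref{sec:false} we disprove the conjecture in higher rank.

{\bf Notation:} For a space $\mc{Y}$ over $B$, we write $\mc{Y}_t$ for the fiber over a point $t$ and $\mc{Y}_V$ for the part over a subset $V$. The degree of a rank $n$ sheaf $E$ on a curve is $\chi(E)-n\chi(\mc{O})$. We abbreviate $U_{X_0}(n,\mc{L}_0)$ to $U$.

\section{Preliminaries: Monodromy invariants and stacks of bundles}\label{sec:prelim}

In this section we fix the family of curves and record the general results used later.

\begin{note}\label{note:family}
Denote by $x_1,\dots,x_\delta$ the nodes of $X_0$, by $\nu:\widetilde{X}_0\to X_0$ the normalization, and by $p_s,p'_s$ the points over $x_s$. A \emph{smoothing} of $X_0$ is a flat, projective family $f:\mc{X}\to B$ over a smooth variety of dimension $\delta$, with fiber $X_0$ over a point $0$, which is given near $x_s$ by $u_sv_s=t_s$ for local coordinates $t_1,\dots,t_\delta$ on $B$. Smoothings exist because there are no obstructions to deforming the nodes independently. After passing to an \'etale neighbourhood of $0$, we assume that the fibers are irreducible and at worst nodal, that $(t_s):B\to\mb{C}^\delta$ is \'etale, that the nodes of $\mc{X}_t$ correspond in the same way to the coordinates vanishing at $t$, that $f$ has a section $\sigma$ avoiding the nodes, and that $\mc{L}_0$ extends to an invertible sheaf $\mc{L}$.

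Let $B^*:=\{t_1\cdots t_\delta\ne0\}$, let $\Delta$ be a small polydisc about $0$, and let $\Delta^*:=\Delta\cap B^*$. A subscript $\infty$ denotes the fiber over a base point on the diagonal of $\Delta^*$. Thus $C=\mc{X}_\infty$ and $M=\mc{U}_\infty$. The \emph{slice} through $t\in\Delta$ is obtained by keeping the non-zero coordinates of $t$ fixed. It carries a smoothing of $\mc{X}_t$.
\end{note}

\subsection{The specialization morphism}
Let $\pi:\mc{Y}\to B$ be projective, and smooth over $B^*$. The specialization morphism is the composition $\spe:H^*(\mc{Y}_0)\cong H^*(\mc{Y}_\Delta)\to H^*(\mc{Y}_\infty)^{\mon}$. It is a morphism of mixed Hodge structures for the limit mixed Hodge structure along the diagonal (see \cite[Chapter 11]{PS}). Recall that $H^m$ of a compact variety has weights at most $m$, and that $H^m_Z(Y)$ has weights at least $m$ if $Y$ is smooth and $Z\subset Y$ is closed.

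\begin{prop}\label{prop:dec}
Suppose that $\mc{Y}$ is smooth, and that the monodromy acts on each $H^m(\mc{Y}_\infty)$ through an algebraic representation of $\mr{Sp}(H^1(C))$. Then $\spe$ is surjective. Suppose further that the specialization morphism is injective for the slice through every point of $\Delta\setminus\{0\}$. Then the kernel of $\spe$ in degree $m$ is pure of weight $m$, and it is the image of $W_mH^m_{\mc{Y}_0}(\mc{Y})$.
\end{prop}

\begin{proof}
The operator $T_s$ lies in the $s$-th factor of a subgroup $\mr{SL}_2^\delta\subset\mr{Sp}(H^1(C))$. Hence the local system $\mb{V}^m:=R^m\pi_*\mb{Q}|_{\Delta^*}$ is a sum of external products of local systems on punctured discs. On a disc, the intermediate extension of a local system is its underived direct image, up to shift. Both operations commute with external products. The decomposition theorem \cite{BBD} therefore gives
\[R\pi_*\mb{Q}|_\Delta\cong\bigoplus_m\iota_*\mb{V}^m[-m]\oplus K,\]
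where $\iota:\Delta^*\to\Delta$ is the inclusion and $K|_{\Delta^*}=0$. On the stalk at $t$, the projection to the first summand is the specialization morphism of the slice through $t$. This proves surjectivity. Under the second hypothesis, $K$ is supported at $0$, so that $\ker(\spe)=H^m(K_0)$ lies in the image of $H^m_{\mc{Y}_0}(\mc{Y})\to H^m(\mc{Y}_0)$. The opposite inclusion is clear. The bounds on the weights and strictness give the rest.
\end{proof}

\subsection{Stacks of vector bundles}\label{sub:bun}
Let $X$ be an irreducible projective curve with at worst nodes, of any genus, and let $L$ be an invertible sheaf on $X$. Denote by $\mc{B}(X,L)$ the stack of rank $n$ bundles with determinant isomorphic to $L$; the isomorphism is not part of the data. Let $\mc{E}$ be the universal bundle. For $2\le r\le n$, write the degree $2r$ part of $\mr{ch}(\mc{E})e^{-c_1(\mc{E})/n}$ as
\[\beta_r\otimes1+\psi_r+\alpha_r\otimes[\mr{pt}],\qquad\psi_r\in H^{2r-1}(\mc{B}(X,L))\otimes H^1(X).\]
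These classes do not change when $\mc{E}$ is twisted by a line bundle, so they are also defined on the moduli space of stable bundles. For $X=C$ they are the generators in the introduction, with $\psi_r$ viewed as a map on $H^1(C)$ by Poincar\'e duality. The mapping class group of $C$ acts on $H^*(M)$ compatibly with these generators. Hence $I$ is stable under $\mr{Sp}(H^1(C,\mb{Z}))$, and so under $\mr{Sp}(H^1(C))$ by Zariski density. In particular, $H^*(M)^{\mon}=R^{\mon}/I^{\mon}$ by complete reducibility.

\begin{lem}\label{lem:free}
The algebra $H^*(\mc{B}(X,L))$ is freely generated by $c_1(\mc{E}|_{\mr{pt}})$, the $\alpha_r$, the $\beta_r$, and the coefficients of the $\psi_r$ in a basis of $H^1(X)$.
\end{lem}

\begin{proof}
For smooth $X$ this is the theorem of Atiyah and Bott \cite{AB}. In general, pull-back to the normalization is a fibration whose fiber is a product of copies of $\mr{SL}_n$, the gluing data at the nodes. By the clutching construction, the slant products of $\psi_2,\dots,\psi_n$ with a loop passing once through one node restrict to primitive generators of the cohomology of the corresponding copy. Now apply the Leray-Hirsch theorem.
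\end{proof}

Let $X$ be smooth and put $T:=(\mb{C}^*)^n$. For $\mathbf{e}=(e_1,\dots,e_n)\in\mb{Z}^n$ with sum $\deg L$, let $A^{\mathbf{e}}\cong\mr{Jac}(X)^{n-1}$ be the variety of $n$-tuples of line bundles of degrees $e_r$ with product $L$. Direct sum gives a morphism $A^{\mathbf{e}}\times BT\to\mc{B}(X,L)$. The following is well known (compare \cite{HS}).

\begin{lem}\label{lem:detect}
The morphism $H^*(\mc{B}(X,L))\to\prod_{\mathbf{e}}H^*(A^{\mathbf{e}}\times BT)$ is injective.
\end{lem}

\begin{proof}
The $r$-th universal line bundle has first Chern class $z_r+\xi_r+e_r[\mr{pt}]$. Here the $z_r$ generate $H^*(BT)$, and the classes $\xi_r\in H^1(A^{\mathbf{e}})\otimes H^1(X)$ have sum zero. We may use the K\"unneth components of $m!\,\mr{ch}_m(\mc{E})$ in place of the generators of Lemma \ref{lem:free}. They restrict to
\[\sum_r z_r^m,\qquad m\sum_r z_r^{m-1}\xi_r,\qquad m\sum_r z_r^{m-1}e_r+(\text{a term independent of }\mathbf{e}).\]
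A polynomial in these classes which vanishes for all $\mathbf{e}$ also vanishes when $e_1,\dots,e_{n-1}$ are indeterminates. The first $n$ power sums are algebraically independent, and the matrix $(z_r^{m-1}-z_n^{m-1})$, for $r<n$ and $2\le m\le n$, is invertible over $\mb{Q}(z_1,\dots,z_n)$. So the polynomial is zero.
\end{proof}

\subsection{Invariants of exterior algebras}
Let $V$ be a plane with basis $a,b$, acted on by $a\mapsto a$, $b\mapsto b+a$, and let $V'$ be a second copy with basis $a',b'$. As a representation of $\mr{SL}_2$, the algebra $\wedge^*(V\oplus V')$ is the sum of $\mr{Sym}^2V$, four copies of $V$ and five trivial summands. Its invariants therefore have dimension $10$, and a basis is
\begin{equation}\label{eq:basis}
1;\qquad a,\ a';\qquad aa',\ ab,\ ab'+a'b,\ a'b';\qquad a'ab,\ aa'b';\qquad aba'b'.
\end{equation}

\begin{lem}\label{lem:Z}
Give $H^1(C)$ its limit mixed Hodge structure and place it in degree $1$. Then
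\[\sum_{l,m}P\big((\wedge^lH^1(C)\otimes\wedge^mH^1(C))^{\mon}\big)z^lw^m=Z(z,w).\]
\end{lem}

\begin{proof}
The Deligne splitting is compatible with cup-product. So over $\mb{C}$ we may choose the symplectic basis such that $a_s,b_s$ have types $(0,0),(1,1)$ for $s\le\delta$ and types $(1,0),(0,1)$ for $s>\delta$. The exterior algebra is a tensor product of $g$ factors, and $T_s$ acts only on the $s$-th. By \eqref{eq:basis}, each of the first $\delta$ factors contributes $\eta(z,w)$. The other factors are invariant.
\end{proof}

\section{Local structure of the relative moduli space}\label{sec:local}

The goal of this section is Proposition \ref{prop:local}, which is valid in every rank. We deduce it from Faltings' description of the deformations of a torsion-free sheaf.

\subsection{The stack of sheaves with fixed determinant}
Denote by $\mc{F}\to B$ the stack of all torsion-free sheaves of rank $n$ and degree $d$ on the fibers of $f$. Let $\mc{T}$ be the normalization of the closure in $\mc{F}$ of the locus of bundles with determinant $\mc{L}_t$, $t\in B^*$. Since $\gcd(n,d)=1$ and $f$ has a section, $\mc{U}$ carries a universal sheaf, and the stable locus of $\mc{T}$ is $\mc{T}^{\mr{st}}\cong\mc{U}\times B\mb{C}^*$. We write $\mc{T}^\circ$ and $\mc{U}^\circ$ for the loci of locally-free sheaves. As the determinant is a smooth morphism on vector bundles, $\mc{T}^\circ$ is smooth over $B$, with fibers $\mc{B}(\mc{X}_t,\mc{L}_t)$.

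The morphism $\mc{T}\to\mc{F}$ is finite. This has the following consequence.

\begin{rem}\label{rem:lift}
If $\mc{Y}$ is normal and a morphism $\mc{Y}\to\mc{F}$ sends a dense open subset into $\mc{T}^\circ$, then it lifts uniquely to $\mc{T}$.
\end{rem}

\subsection{The local models}
Let $Z_k$ be the scheme of triples $(P,Q,t)$, where $P,Q$ are $k\times k$ matrices, $t\in\mb{C}$ and $PQ=QP=t\cdot\mr{Id}$. For $i,j\ge1$ and $k=i+j$, denote by $N_{i,j}$ the normalization of the closure of $\{t\ne0,\ \det P=t^j\}$ in $Z_k$. Let $N^\circ_{i,j}$ be the open subset where $t\neq0$ or $\mr{rk}\,P+\mr{rk}\,Q=k$. Set $N_{0,0}=N_{0,0}^\circ=Z_0=\mb{C}$. For $\lambda\in\mb{C}^*$, put $D_\lambda:=\mr{diag}(\lambda,1,\dots,1)$.

\begin{lem}\label{lem:N}
Let $i,j\ge1$ and $k=i+j$.
\begin{enumerate}
\item There is one point of $N_{i,j}$ over the origin, called the \emph{vertex}, and an action of $\mb{C}^*$ contracts $N_{i,j}$ to it.
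\item If $i=1$ or $j=1$, then $N_{i,j}$ is the affine space of $k\times k$ matrices, $t$ is the determinant, and $N^\circ_{i,j}$ is the locus of corank at most $1$.
\item The morphism $t:N^\circ_{i,j}\to\mb{C}$ is smooth. Its fibers are the $\mr{SL}_k\times\mr{SL}_k$-orbits of the points $P=\mr{diag}(1_i,t1_j)$, $Q=\mr{diag}(t1_i,1_j)$. For $t\ne0$ the stabilizer projects isomorphically to either factor. For $t=0$ it has Levi subgroup $\mr{S}(\mr{GL}_i\times\mr{GL}_j)$, embedded diagonally.
\end{enumerate}
\end{lem}

\begin{proof}
The closure is irreducible, and it is a cone for the weights $j,i,k$ on $P,Q,t$. This gives (1). For $j=1$ the closure is the graph of $P\mapsto(\mr{adj}\,P,\det P)$. The case $i=1$ is symmetric, because $\det P=t^j$ is equivalent to $\det Q=t^i$ when $t\ne0$. This gives (2).

Near a point of $Z_k$ with $t=0$, $\mr{rk}\,P=r$ and $\mr{rk}\,Q=k-r$, row and column operations bring $P$ to $\mr{diag}(1_r,t1_{k-r})$ and $Q$ to $\mr{diag}(t1_r,1_{k-r})$. There $Z_k$ is smooth over $\mb{C}$ and $\det P/t^{k-r}$ is a unit. So such a point lies in the closure only if $r=i$. The function $\det P/t^j$ is rescaled by $(P,Q)\mapsto(D_\lambda P,QD_\lambda^{-1})$, so its level set $N^\circ_{i,j}$ is smooth over $\mb{C}$. The group $\mr{GL}_k\times\mr{GL}_k$ acts by $(P,Q)\mapsto(h_1Ph_2^{-1},h_2Qh_1^{-1})$. An element carrying one point of the level set to another has $\det h_1=\det h_2$, and the diagonal scalars act trivially. This gives the orbits, and the stabilizers are read off from the normal form.
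\end{proof}

\subsection{Local structure}
A torsion-free sheaf $E$ of rank $n$ on $X_0$ has stalk $\mc{O}^{n-k_s}\oplus\mathfrak{m}^{\oplus k_s}$ at $x_s$, where $\mathfrak{m}$ is the maximal ideal. Put $\Sigma:=\{s\mid k_s>0\}$. Let $\nu_\Sigma:X_\Sigma\to X_0$ be the normalization at these nodes, and let $E_\Sigma$ be the vector bundle $\nu_\Sigma^*E/\mr{torsion}$.

Let $S\to\mc{F}$ be a smooth chart with family $\mc{E}$, and let $z\in S$ represent $E$. We use the following result of Faltings \cite[\S3]{Fal} (see also \cite{NS}), transferred to the analytic topology by Artin approximation. After shrinking $S$, there is a smooth map
\[(P_s,Q_s,t_s)_s:S\longrightarrow\prod_sZ_{k_s}\]
sending $z$ to the origin, such that near $x_s$ the sheaf $\mc{E}$ is the sum of a free module of rank $n-k_s$ and of the module generated by two $k_s$-tuples $e,e'$ with the relations
\[u_se=P_se',\qquad v_se'=Q_se.\]

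\begin{prop}\label{prop:local}
The points of $\mc{T}$ over $E$ correspond bijectively to the tuples $(i_s,j_s)_{s\in\Sigma}$ of positive integers such that $i_s+j_s=k_s$ and
\begin{equation}\label{eq:det}
\det E_\Sigma\Big(\sum_{s\in\Sigma}i_sp_s+j_sp'_s\Big)\cong\nu_\Sigma^*\mc{L}_0.
\end{equation}
Put $(i_s,j_s)=(0,0)$ for $s\notin\Sigma$, and call $(i_s,j_s)_s$ the \emph{type} of the point. An analytic neighbourhood of the point in $S\times_{\mc{F}}\mc{T}$ has a smooth map to $\prod_sN_{i_s,j_s}$, compatible with the $t_s$, which sends the point to the vertex.
\end{prop}

\begin{proof}
Let $S^*\subset S$ be the locus over $B^*$ where the determinant is $\mc{L}$. We have to find the normalizations of the analytic branches of $\ov{S^*}$ at $z$. We omit the index $s$ when working at one node.

\emph{Step 1: the determinant.} Fix positive integers with $i_s+j_s=k_s$ for $s\in\Sigma$. Call $\{|u|,|v|<2\epsilon\}$ the neck at $x_s$, and shrink $S$ so that its two ends $\{|u|>\epsilon\}$ and $\{|v|>\epsilon\}$ are disjoint. We take $p_s$ to lie on the branch with coordinate $u$. Let $w$, respectively $w'$, be the wedge product of a basis of the free summand with $e$, respectively $e'$. Then $w'$ generates $\det\mc{E}$ where $u\ne0$, and $w$ generates it where $v\ne0$. Since $u^kw=(\det P)w'$, over $B^*$ we have
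\begin{equation}\label{eq:neck}
v^{-j}w=(\det P/t^j)\,u^{-i}w'.
\end{equation}
Define a line bundle $\mc{D}$ on $\mc{X}\times_BS$ as follows. It is $\det\mc{E}$ away from the necks at the nodes in $\Sigma$. On each such neck it is trivial, and its generator is identified with $u^{-i}w'$ on the first end and with $v^{-j}w$ on the second. For $\lambda\in(\mb{C}^*)^\Sigma$, define $\ell(\lambda)$ in the same way from the trivial bundle, identifying the generator with $1$ and with $\lambda_s^{-1}$. By \eqref{eq:neck}, over $B^*$ we have
\[\det\mc{E}\cong\mc{D}\otimes\ell(\lambda),\qquad\lambda_s=\det P_s/t_s^{j_s}.\]
On $X_0$, the map $\ell$ is an isomorphism onto the kernel of $\nu_\Sigma^*:\mr{Pic}(X_0)\to\mr{Pic}(X_\Sigma)$, and $\nu_\Sigma^*\mc{D}_z$ is the left side of \eqref{eq:det}.

\emph{Step 2: construction of branches.} The morphism
\[N_{i,j}\times\mb{C}^*\to Z_k,\qquad(P,Q,t,\lambda)\mapsto(D_\lambda P,QD_\lambda^{-1},t)\]
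is an isomorphism over $t\ne0$, and it identifies $\lambda$ with the function $\det P/t^j$ on $Z_k$. Let $S'$ be the base change of $S$ along these morphisms for all $s\in\Sigma$. It is smooth over $N:=\prod_sN_{i_s,j_s}$. The line bundle $\mc{D}\otimes\ell(\lambda)$ defines a map from $S'$ to the pull-back of $\mr{Pic}^d(\mc{X}/B)$ to a neighbourhood of the vertex of $N$. This map is smooth at the points over $z$. Indeed, it suffices to check this on the fiber over the vertex. There, twisting $E$ by line bundles of degree zero moves $\nu_\Sigma^*\mc{D}$ in every direction of $\mr{Pic}(X_\Sigma)$, and varying $\lambda$ gives the kernel of $\nu_\Sigma^*$.

Let $S''\subset S'$ be the locus where $\mc{D}\otimes\ell(\lambda)\cong\mc{L}$. It has exactly one point over $z$ if \eqref{eq:det} holds, and none otherwise. At this point it is smooth over $N$, hence normal, and its part over $B^*$ is dense. The germ of $S''\to S$ is finite, and over $B^*$ it is an open embedding into $S^*$. So it is the normalization of a branch of $\ov{S^*}$. Different types give different branches, because $\det P_s/t_s^{j_s}$ is a unit on $S''$.

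\emph{Step 3: there are no other branches.} Given a branch, take an arc $\gamma$ through $z$ in it whose other points lie in $S^*$, and pull the family back to the disc. The total space is a normal surface. The direct image of the reflexive sheaf $\mc{H}om(\wedge^n\mc{E},\mc{L})$ is free of rank one; let $\phi$ be a generator. It is an isomorphism on the smooth fibers, and it does not vanish identically on the integral fiber $X_0$. So it is an isomorphism outside the nodes.

Trivialize $\mc{L}$ on the neck at $x_s$, $s\in\Sigma$, and fix $\rho$ with $\epsilon<\rho<2\epsilon$. On a smooth fiber, the functions $\phi(w)$ and $\phi(w')$ have no zeros in the neck. Let $i$ be the winding number of $\phi(w')$ on $|u|=\rho$, which is constant along the arc, and put $j:=k-i$. Then $\log|u^{-i}\phi(w')|$ has the same mean on the circles $|u|=\rho$ and $|v|=\rho$. By \eqref{eq:neck},
\[\log|\det P/t^j|=\underset{|v|=\rho}{\mr{mean}}\,\log|v^{-j}\phi(w)|-\underset{|u|=\rho}{\mr{mean}}\,\log|u^{-i}\phi(w')|.\]
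The right side stays bounded as we approach $z$. So $\det P/t^j$ is a unit on the disc, and so is its inverse $\det Q/t^i$. As $P(z)=Q(z)=0$, we get $i,j\ge1$. Hence $\gamma$ lifts to the space $S''$ of this type. Since $S^*$ is smooth, $\gamma$ lies on only one branch. This proves the proposition.
\end{proof}

Step 3 shows that $i_s$ is the order of vanishing of $\phi$ on $\det E_\Sigma$ at $p_s$. So the type does not depend on the chosen presentation of $\mc{E}$. The proposition applies equally at the other points of $B$, with the non-vanishing $t_s$ as additional smooth parameters. In particular, the restriction of $\mc{T}$ to a slice is normal, with dense part over $B^*$. Hence the formation of $\mc{T}$ and $\mc{U}$ commutes with passing to slices.

\begin{cor}\label{cor:smooth}
Let $n\le3$. Then $\mc{T}$ and $\mc{U}$ are smooth. The variety $U$ is the normalization of the closure $\ov{U}$, in Simpson's moduli space for $X_0$, of the locus of stable bundles with determinant $\mc{L}_0$. The morphism $U\to\ov{U}$ is a homeomorphism if $n=2$ or $\delta=1$.
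\end{cor}

\begin{proof}
The possible types at a node are $(0,0)$, $(1,1)$, $(2,1)$ and $(1,2)$. By Lemma \ref{lem:N}(2), $\mc{T}$ is smooth, and $\mc{T}_0$ is locally smooth over a product of generic determinantal hypersurfaces. So $\mc{T}_0$ is normal and $\mc{T}_0^\circ$ is dense in it. For $n=2$, the sheaf $E$ determines the type. For $n=3$ and $\delta=1$, two types satisfying \eqref{eq:det} would make $p_1$ and $p_1'$ linearly equivalent on $\widetilde{X}_0$, which has genus $g-1\ge1$.
\end{proof}

\section{The specialization morphism for split sheaves}\label{sec:split}

In this section $n\le 3$. We prove the analogue of the conjecture for direct sums of rank one sheaves. The method, which is to kill a pure kernel by comparing weight polynomials, is that of \cite{MS}.

Fix $\mathbf{e}\in\mb{Z}^n$ with sum $d$. Let $\ov{J}{}^{\mathbf{e}}$ be the fiber product over $B$ of the relative compactified Jacobians of degrees $e_1,\dots,e_n$. The stack of $n$-tuples of rank one torsion-free sheaves of these degrees is $\ov{J}{}^{\mathbf{e}}\times BT$, and direct sum maps it to $\mc{F}$. Denote by $\mc{A}$ the normalization of the closure in $\ov{J}{}^{\mathbf{e}}$ of the locus over $B^*$ where $L_1\otimes\dots\otimes L_n\cong\mc{L}$. It is projective over $B$, and over $B^*$ it is the $(n-1)$-st power of the relative Jacobian. By Remark \ref{rem:lift}, we have a morphism $\mc{A}\times BT\to\mc{T}$.

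\begin{lem}\label{lem:A}
The variety $\mc{A}$ is smooth, its formation commutes with passing to slices, and the finite morphism $\mc{A}\to\ov{J}{}^{\mathbf{e}}\times_{\mc{F}}\mc{T}$ is bijective.
\end{lem}

\begin{proof}
Apply Faltings' result to each summand. It shows that $\ov{J}{}^{\mathbf{e}}$ is locally smooth over the product of the subschemes of diagonal matrices in the $Z_{k_s}$. Since $D_\lambda$ is diagonal and twisting preserves direct sums, the proof of Proposition \ref{prop:local} applies to $\mc{A}$ with all matrices diagonal. The local model $N_{i,j}$ is replaced by the closure of the set of diagonal triples with $t\ne0$ and $\det P=t^j$. As $i=1$ or $j=1$, this is $\mb{C}^k$, with $t$ the product of the coordinates. This gives the first two assertions. It also shows that the points of $\mc{A}$ over $(L_1,\dots,L_n)$ correspond to the types satisfying \eqref{eq:det} for $E=\bigoplus L_r$, as do the points of $\mc{T}$ over $E$. The map preserves types, since they can be computed along an arc.
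\end{proof}

\begin{prop}\label{prop:split}
The morphism $\spe:H^*(\mc{A}_0)\to H^*(\mc{A}_\infty)^{\mon}$ is an isomorphism.
\end{prop}

\begin{proof}
We use induction on $\delta$, the case $\delta=0$ being trivial. We have $H^*(\mc{A}_\infty)=(\wedge^*H^1(C))^{\otimes(n-1)}$. By Proposition \ref{prop:dec}, $\spe$ is onto, and its kernel in degree $m$ is pure of weight $m$. So no cancellation occurs in $P(\ker\spe)$ at $\tau=-1$, and it suffices to show that the source and the target have the same polynomial at $\tau=-1$. In the rest of the proof $\tau=-1$ and $q=xy$.

For the source this is the Hodge-Deligne polynomial of $\mc{A}_0$, which is additive over strata. Stratify $\mc{A}_0$ by the type and by the sets $\Gamma_s:=\{r\mid L_r\text{ is not free at }x_s\}$. On a stratum, $L_r$ is the direct image of a line bundle on the normalization of $X_0$ at the nodes with $r\in\Gamma_s$, and these line bundles are subject only to \eqref{eq:det}. So the stratum maps bijectively to a torsor under a torus over $\mr{Jac}(\widetilde{X}_0)^{n-1}$. The node $x_s$ contributes $n-1$ to the dimension of the torus if $\Gamma_s=\emptyset$, and $n-|\Gamma_s|$ otherwise. For $\Gamma_s\neq\emptyset$ there are $|\Gamma_s|-1$ types. Thus the polynomial of $\mc{A}_0$ is $((1-x)(1-y))^{(n-1)(g-\delta)}c_n^\delta$, where
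\[c_2=(q-1)+1=q,\qquad c_3=(q-1)^2+3(q-1)+2=q+q^2.\]
By Lemma \ref{lem:Z}, the polynomial of the target is $Z(1,0)$ for $n=2$ and $Z(1,1)$ for $n=3$. At $\tau=-1$ we have $\eta(1,0)=q$ and $\eta(1,1)=q+q^2$. This proves the proposition.
\end{proof}

\begin{cor}\label{cor:split}
Let $\omega\in H^*(\mc{T})$ vanish on $\mc{T}_\infty$. Let $\mc{Y}\to\mc{T}_0$ be a morphism from a connected stack such that the corresponding family of sheaves is a direct sum of $n$ families of rank one. Then $\omega$ pulls back to zero on $\mc{Y}$.
\end{cor}

\begin{proof}
The morphism factors through $(\ov{J}{}^{\mathbf{e}}\times BT)\times_{\mc{F}}\mc{T}_0$ for some $\mathbf{e}$. By Lemma \ref{lem:A}, this stack has the cohomology of $\mc{A}_0\times BT$. The class $\omega$ vanishes on $\mc{A}_\infty\times BT$, hence on $\mc{A}_0\times BT$ by Proposition \ref{prop:split} and the K\"unneth formula.
\end{proof}

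\section{The generalized Mumford conjecture in ranks $2$ and $3$}\label{sec:true}

We keep the assumption $n\le3$. The plan is to extend a class in the kernel of $\spe$ to $\mc{T}$, and then to show that it vanishes on a resolution of $U$. The link with \S\ref{sec:split} is given by Bhosle's generalized parabolic bundles \cite{Bh1, Bh2}, which we use without any stability condition.

\subsection{Generalized parabolic bundles}
Let $\mb{H}\subset\mr{Gr}(n,\mb{C}^n\oplus\mb{C}^n)$ be the hyperplane section consisting of the subspaces whose two projections to $\mb{C}^n$ have the same determinant. On pairs $(h_1,h_2)$ of $n\times n$ matrices of joint rank $n$, its equation is $\det h_1=\det h_2$. At a singular point both matrices would have rank at most $n-2$, which forces $n\ge4$. So $\mb{H}$ is smooth. Being an ample divisor it is connected, so the graphs of isomorphisms are dense in it.

Put $\mc{B}:=\mc{B}(\widetilde{X}_0,\nu^*\mc{L}_0)$. For $V$ in $\mc{B}$, the sheaf $\mc{L}_0$ gives a canonical identification $\det V_{p_s}\cong\det V_{p'_s}$, and hence a copy of $\mb{H}$ in $\mr{Gr}(n,V_{p_s}\oplus V_{p_s'})$. Denote by $\mc{P}\to\mc{B}$ the resulting bundle with fiber $\mb{H}^\delta$. A point $(V,(F_s))$ of $\mc{P}$ gives the torsion-free sheaf
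\[E=\ker\Big(\nu_*V\to\bigoplus_s(V_{p_s}\oplus V_{p'_s})/F_s\Big).\]
If every $F_s$ is the graph of an isomorphism, then $E$ is a bundle with determinant $\mc{L}_0$. By Remark \ref{rem:lift} we obtain a morphism $\mc{P}\to\mc{T}_0$.

\begin{prop}\label{prop:P}
If $\omega\in H^*(\mc{T})$ vanishes on $\mc{T}_\infty$, then it pulls back to zero on $\mc{P}$.
\end{prop}

\begin{proof}
The bundle $\mc{P}\to\mc{B}$ is smooth and projective with connected structure group. Its Leray spectral sequence degenerates \cite{Del1}, so the Leray-Hirsch theorem applies to it. By Lemma \ref{lem:detect}, it is then enough to show that $\omega$ vanishes on the pull-back of $\mc{P}$ to each $A^{\mathbf{e}}\times BT$. This pull-back is $[Y/T]$, where $Y$ is an $\mb{H}^\delta$-bundle over $A^{\mathbf{e}}$. Since $Y$ is smooth and projective, the restriction $H^*_T(Y)\to H^*_T(Y^T)$ is injective. Over $Y^T$ the subspaces $F_s$ are $T$-stable, so $E$ is the direct sum of its $n$ weight spaces, each of rank one. By Corollary \ref{cor:split}, $\omega$ vanishes on every component of $Y^T\times BT$.
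\end{proof}

\begin{lem}\label{lem:res}
There is a resolution of singularities $\widehat{U}\to U$ such that the morphism $\widehat{U}\to\mc{T}_0$ given by the universal sheaf factors through $\mc{P}$.
\end{lem}

\begin{proof}
Let $\mc{E}$ denote the pull-back of the universal sheaf to $\widehat{U}\times X_0$. Choose $\widehat{U}$ such that each $\mc{E}|_{\widehat{U}\times x_s}$ modulo torsion is a vector bundle $F_s$, necessarily of rank $n$. The kernel $\mc{K}$ of $\mc{E}\to\bigoplus F_s$ is flat over $\widehat{U}$ with torsion-free fibers, so it is Cohen-Macaulay. Put $D:=\sum(p_s+p'_s)$. The locus where $\mc{E}$ is not locally free has codimension at least $2$ in $\widehat{U}\times X_0$, and outside this locus $\mc{K}=\nu_*(\nu^*\mc{E}(-D))$. So the action of $\nu_*\mc{O}$ extends to all of $\mc{K}$. Thus $\mc{K}=\nu_*(V(-D))$ for a Cohen-Macaulay, hence locally-free, sheaf $V$ on $\widehat{U}\times\widetilde{X}_0$.

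The inclusion $\mc{E}\to\nu_*V$ extends across the same locus. It is injective on every fiber, since the fibers of $\mc{E}$ are torsion-free. So $F_s$ is a subbundle of $V_{p_s}\oplus V_{p'_s}$. The conditions for $(V,(F_s))$ to lie in $\mc{P}$ are closed and hold generically. This gives $\widehat{U}\to\mc{P}$, and the uniqueness in Remark \ref{rem:lift} gives the factorization.
\end{proof}

\subsection{Proof of the conjecture}

\begin{thm}\label{th:true}
For $n=2$ and $n=3$, the morphism $\spe:H^*(U)\to H^*(M)^{\mon}$ is an isomorphism of graded rings and of mixed Hodge structures. The ring is generated by the classes listed in Theorem \ref{th:main}(1).
\end{thm}

\begin{proof}
We use induction on $\delta$, starting from $\delta=0$. By Corollary \ref{cor:smooth} and \S\ref{sub:bun}, Proposition \ref{prop:dec} applies to $\mc{U}$. So $\spe$ is surjective, its kernel in degree $m$ is pure of weight $m$, and a class $\kappa$ in this kernel comes from $W_mH^m_U(\mc{U})$.

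Write $\mc{T}$ as an increasing union of open substacks $\mc{T}^{\mr{st}}=\mc{T}^{(0)}\subset\mc{T}^{(1)}\subset\cdots$, each the quotient of a smooth variety by a general linear group. Their cohomology groups with supports carry mixed Hodge structures, computed on the smooth varieties which approximate the Borel construction. In the exact sequence
\[H^m_{\mc{T}_0^{(l+1)}}(\mc{T}^{(l+1)})\to H^m_{\mc{T}^{(l)}_0}(\mc{T}^{(l)})\to H^{m+1}_{\mc{T}_0^{(l+1)}\setminus\mc{T}_0^{(l)}}(\mc{T}^{(l+1)}),\]
the last term has weights at least $m+1$. So the first arrow is surjective on $W_m$. Pull back a preimage of $\kappa$ from $\mc{U}$ to $\mc{T}^{\mr{st}}$ and lift it step by step. We obtain a class $\omega\in H^m(\mc{T})=\varprojlim H^m(\mc{T}^{(l)})$ which vanishes outside $\mc{T}_0$ and restricts to $\kappa$ on $U$.

By Proposition \ref{prop:P} and Lemma \ref{lem:res}, $\kappa$ vanishes on $\widehat{U}$. The kernel of $H^m(U)\to H^m(\widehat{U})$ is $W_{m-1}H^m(U)$ \cite[Proposition 8.2.5]{Del2}, and this meets $\ker(\spe)$ trivially by purity. Hence $\kappa=0$.

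Finally, $R$ is the tensor product of an algebra with trivial monodromy and of the $\delta$ exterior algebras on the classes $\psi_r(a_s),\psi_r(b_s)$, $2\le r\le n$. The operator $T_s$ acts only on the $s$-th of these. So \eqref{eq:basis} gives the stated generators of $R^{\mon}$. This proves the theorem.
\end{proof}

\begin{rem}
For $n=2$, the decomposition $H^*(M)\cong\bigoplus_kP_k\otimes\mb{Q}[\alpha,\beta,\gamma]/I_{g-k}$ of \cite{KN}, in which $P_k$ is the primitive part of $\wedge^kH^3(M)$, is monodromy equivariant. Theorem \ref{th:true} then reads $H^*(U)\cong\bigoplus_kP_k^{\mon}\otimes\mb{Q}[\alpha,\beta,\gamma]/I_{g-k}$. This is the form in which the conjecture is stated in \cite{DK}.
\end{rem}

\section{Hodge-Poincar\'e formula}\label{sec:hodge}

By Theorem \ref{th:true}, it remains to compute $P(H^*(M)^{\mon})$. We do this by reading the classical formulas for $H^*(M)$ as identities between representations.

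\begin{proof}[Proof of Theorem \ref{th:hodge}]
Let $G:=\mr{GSp}(H^1(C))$. Extend each graded representation of $\mr{Sp}(H^1(C))$ below to $G$ by letting a scalar $c$ act in degree $m$ by $c^m$. We work in the representation ring of $G$, completed with respect to the degree. Write $q$ for the multiplier character, in degree $2$, and put $\Lambda(z):=\sum_m[\wedge^mH^1(C)]z^m$.

By \cite{AB}, the cohomology of the stack of all bundles of rank $n$ and given degree on $C$ has class
\[\Phi_n=\frac{\Lambda(1)\Lambda(q)\cdots\Lambda(q^{n-1})}{(1-q)^2\cdots(1-q^{n-1})^2(1-q^n)},\]
the Harder-Narasimhan stratification is perfect, and in coprime degree the semi-stable stratum has class $\Phi_1[H^*(M)]$. The stratification is defined in families of smooth curves, so its Gysin sequences are equivariant for the monodromy of any such family, and hence for $G$. Therefore the usual solution of the Atiyah-Bott recursion (see \cite{AB, EK1}) is valid in the representation ring. It gives $\Phi_1[H^*(M)]$ as
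\[\Phi_2-\frac{q^g}{1-q^2}\Phi_1^2\quad\text{for }n=2,\qquad
\Phi_3-\frac{q^{2g-1}(1+q)}{1-q^3}\Phi_1\Phi_2+\frac{q^{3g-1}}{(1-q^2)^2}\Phi_1^3\quad\text{for }n=3.\]
Dividing by $\Phi_1$, we find that $[H^*(M)]$ is given by the formulas of Theorem \ref{th:hodge} with $\Lambda(z)\Lambda(w)$ in place of $Z(z,w)$.

The Deligne splitting of the limit mixed Hodge structure on $H^1(C)$ is given by a homomorphism $(\mb{C}^*)^2\to G(\mb{C})$. The surjection $R\to H^*(M)$ underlies a morphism of variations of Hodge structure, so the same homomorphism gives the Deligne splitting on $H^*(M)$. The map $H\mapsto P(H^{\mon})$ is additive on representations of $G$ and commutes with multiplication by $q$. By Lemma \ref{lem:Z}, it sends $\Lambda(z)\Lambda(w)$ to $Z(z,w)$. This proves the theorem.
\end{proof}

\section{Failure of the conjecture in rank at least $4$}\label{sec:false}

In this section $n\ge4$. We first show that, up to degree $6$, the conjecture would be true for the locally-free locus $\mc{U}^\circ$. We then show that the only obstruction to extending classes to $\mc{U}$ lies in degree $6$, and we compute it on direct sums.

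\subsection{The locally-free locus}

\begin{lem}\label{lem:codim}
For every $t$, the non-stable locus has codimension at least $n$ in $\mc{T}^\circ_t$. If $\delta=1$, the stable sheaves are dense in the locus of points of $\mc{T}_0$ of any given type.
\end{lem}

\begin{proof}
Let $X$ be a fiber of $f$, with normalization $\nu:\widetilde{X}\to X$ of genus $\tilde g$. Twisting by line bundles preserves stability and permutes transitively the possible determinants in \eqref{eq:det}. So it suffices to estimate the codimension among all sheaves on $X$ with given numbers $k_s$. Such a sheaf has a unique description as $E=\ker(\nu_*W\to\bigoplus_sG_s)$. Here $W$ is a bundle on $\widetilde{X}$, and $G_s$ is a quotient of $W_{p_s}\oplus W_{p'_s}$ of dimension $n-k_s$ onto which both summands surject.

If $E$ is not stable, coprimality gives a saturated subsheaf $E_1$ with quotient $E_2$, of ranks $n_1,n_2\geq 1$, such that $n_2\chi(E_1)-n_1\chi(E_2)\ge1$. It comes from a subbundle $W_1\subset W$ with quotient $W_2$. Let $m_{1s}$ be the rank of $W_{1,p_s}\oplus W_{1,p'_s}\to G_s$, and put $m_{2s}:=n-k_s-m_{1s}$. Then $\chi(W_l)=\chi(E_l)+\sum_sm_{ls}$ for $l=1,2$. The dimension of the stack of pairs $W_1\subset W$ is that of the stack of bundles plus $\chi(W_1^\vee\otimes W_2)$. The rank condition at the $s$-th node has codimension $(2n_1-m_{1s})m_{2s}$. So these sheaves have codimension at least
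\begin{multline*}
n_1n_2(\tilde g-1)+n_2\chi(W_1)-n_1\chi(W_2)+\sum_s(2n_1-m_{1s})m_{2s}\\
\ge n_1n_2(g-1)+1-\sum_s(n_1-m_{1s})(n_2-m_{2s}).
\end{multline*}
The two factors in the $s$-th term of the last sum add up to $k_s\ge0$, and they are at most $n_1$ and $n_2$. So the term is at most $0$ if $k_s=0$, and at most $n_1n_2$ in general. The codimension is therefore at least $n_1n_2+1\ge n$ for vector bundles, and at least $1$ if there is only one node.
\end{proof}

Removing a closed subset of codimension at least $4$ from a smooth stack does not change its cohomology in degrees at most $6$. This applies to the non-stable loci in $\mc{T}^\circ_\Delta$ and in each $\mc{T}^\circ_t$.

\begin{prop}\label{prop:open}
The restriction $H^m(\mc{U}^\circ_\Delta)\to H^m(M)^{\mon}$ is an isomorphism for $m\le6$.
\end{prop}

\begin{proof}
The morphism $\pi:\mc{U}^\circ_\Delta\to\Delta$ is smooth, say of relative dimension $h$. The sheaf $\mc{H}_m:=R^{2h-m}\pi_!\mb{Q}$ has stalks $H_m(\mc{U}^\circ_t)$, and Verdier duality gives a spectral sequence
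\[E_2^{l,m}=\mr{Ext}^l(\mc{H}_m,\mb{Q}_\Delta)\Longrightarrow H^{l+m}(\mc{U}^\circ_\Delta).\]
Since $\mb{Q}_\Delta$ is the direct image of $\mb{Q}_{\Delta^*}$, we have $E_2^{0,m}=H^m(M)^{\mon}$. So it suffices to show that $E_2^{l,m}=0$ for $l>0$ and $m\le5$.

By Lemmas \ref{lem:free} and \ref{lem:codim}, a basis of $H^{\le5}(\mc{U}^\circ_t)$ consists of $1,\alpha_2,\alpha_2^2,\alpha_3,\beta_2$ and of the coefficients of $\psi_2,\psi_3,\alpha_2\psi_2$ in a basis of $H^1(\mc{X}_t)$. The even classes are defined on all of $\mc{U}^\circ_\Delta$, so $\mc{H}_0,\mc{H}_2,\mc{H}_4$ are constant. Put $\mb{V}:=R^1f_*\mb{Q}$. By adjunction, a class in $H^{m+1}(\mc{U}^\circ_\Delta\times_B\mc{X})$ is a morphism $R\pi_!\mb{Q}[2h]\to Rf_*\mb{Q}[m+1]$. It induces a morphism $\mc{H}_m\to\mb{V}$, given on stalks by the slant product. The classes which define $\psi_2,\psi_3,\alpha_2\psi_2$ thus give $\mc{H}_3\cong\mb{V}$ and $\mc{H}_5\cong\mb{V}^{\oplus2}$. Also $\mc{H}_1=0$.

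The stalks of $\mb{V}$ are the local monodromy invariants in $H^1(C)$. As in Proposition \ref{prop:dec}, $\mb{V}$ is therefore, up to shift, the intermediate extension of a self-dual local system. Hence $R\mc{H}om(\mb{V},\mb{Q}_\Delta)\cong\mb{V}$, and $\mr{Ext}^l(\mb{V},\mb{Q}_\Delta)=H^l(\Delta,\mb{V})=0$ for $l>0$. This proves the proposition.
\end{proof}

\subsection{Extending classes to the boundary}

\begin{lem}\label{lem:link}
The reduced cohomology of $N^\circ_{i,j}$ vanishes in degrees at most $5$.
\end{lem}

\begin{proof}
The case $(0,0)$ is trivial. If $i=1$ or $j=1$, then $N^\circ_{i,j}$ is the complement of a subset of codimension $4$ in an affine space, and the reduced cohomology vanishes up to degree $6$. Let $i,j\ge2$, $G:=\mr{SL}_{i+j}$ and $G':=\mr{S}(\mr{GL}_i\times\mr{GL}_j)$. By Lemma \ref{lem:N}(3), the equivariant Gysin sequence of the divisor $t=0$ is
\[H^{m-2}(BG')\to H^m_{G\times G}(N^\circ_{i,j})\to H^m(BG)\oplus H^{m-1}(BG)\tfrac{dt}{t}\to H^{m-1}(BG').\]
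The last arrow is zero on the first summand. On the second it is the restriction, which is injective. So $H^*_{G\times G}(N^\circ_{i,j})$ is concentrated in even degrees, and in degree $m$ it has dimension
\[\dim H^m(BG)+\dim H^{m-2}(BG')-\dim H^{m-2}(BG).\]
For $m=0,2,4$ this is $1,0,2$, which is also the dimension of $H^m(BG\times BG)$.

Adding the blocks $\mr{diag}(1_{i-2},t1_{j-1})$ to $P$ and $\mr{diag}(t1_{i-2},1_{j-1})$ to $Q$ defines an $\mr{SL}_3\times\mr{SL}_3$-equivariant map $N^\circ_{2,1}\to N^\circ_{i,j}$. By the first case, the composition
\[H^m(BG\times BG)\to H^m_{G\times G}(N^\circ_{i,j})\to H^m_{\mr{SL}_3\times\mr{SL}_3}(N^\circ_{2,1})\]
is an isomorphism for $m\le6$. So the first arrow is bijective for $m\le5$ and injective for $m=6$. Since $BG\times BG$ is simply connected, the lemma follows from the Serre spectral sequence of the Borel construction.
\end{proof}

Let $\iota:\mc{T}^\circ\to\mc{T}$ be the inclusion. By Proposition \ref{prop:local} and Lemma \ref{lem:N}(1), the sheaf $R^m\iota_*\mb{Q}$ is locally constant along the points of a given type, with stalk $H^m(\prod_sN^\circ_{i_s,j_s})$. By Lemma \ref{lem:link}, we have $\iota_*\mb{Q}=\mb{Q}$ and $R^m\iota_*\mb{Q}=0$ for $1\le m\le5$. Hence $H^m(\mc{T}_\Delta)\cong H^m(\mc{T}^\circ_\Delta)$ for $m\le5$, and there is an exact sequence
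\begin{equation}\label{eq:obs}
0\to H^6(\mc{T}_\Delta)\to H^6(\mc{T}^\circ_\Delta)\to H^0(\mc{T}_\Delta,R^6\iota_*\mb{Q}).
\end{equation}
The same statements hold for $\mc{T}^{\mr{st}}$ and for $\mc{U}$.

\begin{prop}\label{prop:extend}
If $\delta=1$, the restriction $H^6(\mc{T}_\Delta)\to H^6(\mc{T}^{\mr{st}}_\Delta)$ is surjective.
\end{prop}

\begin{proof}
Restrict a given class to the stable bundles. By Lemma \ref{lem:codim} it extends to $\mc{T}^\circ_\Delta$. The image of this extension in the last term of \eqref{eq:obs} vanishes at every stable point. It is locally constant along the points of each type, among which the stable points are dense. So it is zero, and the class extends to $\mc{T}_\Delta$. By the injectivity in \eqref{eq:obs} for $\mc{T}^{\mr{st}}$, the extension restricts to the given class.
\end{proof}

\subsection{The cokernel in degree $6$}

\begin{thm}\label{th:false}
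Let $n\ge4$. The morphism $\spe:H^m(U)\to H^m(M)^{\mon}$ is an isomorphism for $m\le5$. For $m=6$ it is injective, and the classes $\theta_s:=\psi_2(a_s)\psi_2(b_s)$, $1\le s\le\delta$, form a basis of its cokernel.
\end{thm}

\begin{proof}
We have $H^m(U)=H^m(\mc{U}_\Delta)$. So the statement for $m\le5$ and the injectivity for $m=6$ follow from Proposition \ref{prop:open} and the discussion of \eqref{eq:obs}.

The space $R^6$ is the sum of $\wedge^2\psi_2(H^1(C))$ and of the span of monomials in the $\alpha_r,\beta_r$. The invariants in the first summand are spanned by the $\theta_s$ and by products of two invariant classes of degree $3$. These products lie in the image of $\spe$. So do the $\alpha_r$ and $\beta_r$: by the Grothendieck-Riemann-Roch theorem, they are polynomials in the Chern characters of $\sigma^*\mc{E}$ and of the derived direct image of $\mc{E}$, which are perfect complexes on $\mc{U}$. Hence the $\theta_s$ span the cokernel.

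Suppose that $\theta:=\sum_s\lambda_s\theta_s$ lies in the image of $\spe$. We show that $\lambda_1=0$; the other indices are symmetric. The class $\theta$ extends to $\mc{U}_\Delta$. Restrict to the curve through the base point on which only $t_1$ varies, which is a slice. From now on $B$ is this curve, the central fiber has one node, and the monodromy is $T_1$. By Proposition \ref{prop:extend}, there is $\omega\in H^6(\mc{T}_\Delta)$ which equals $\theta$ on $\mc{T}_\infty^{\mr{st}}$. By Lemma \ref{lem:codim},
\[\omega|_{\mc{T}_\infty}=\sum_s\lambda_s\psi_2(a_s)\psi_2(b_s).\]

Choose $\varepsilon\in\{0,1\}$ such that $d+\varepsilon$ is even. Let $\mc{Y}'$ and $\mc{Y}''$ be the spaces $\mc{U}$ in rank $2$ for the odd degree determinants $\mc{O}(\sigma)$ and $\mc{L}((\varepsilon-1)\sigma)$, with universal sheaves $\mc{E}'$ and $\mc{E}''$. If $\varepsilon=1$, replace $\mc{Y}''$ by the $\mb{P}^1$-bundle of rank one quotients of $\sigma^*\mc{E}''$, and replace $\mc{E}''$ by the kernel of the map to the universal quotient. By Mumford and Newstead \cite{MN}, the K\"unneth components of $\mr{ch}_2(\mc{E}')$ and $\mr{ch}_2(\mc{E}'')$ give injective, monodromy equivariant maps
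\[\psi':H^1(C)\to H^3(\mc{Y}'_\infty),\qquad\psi'':H^1(C)\to H^3(\mc{Y}''_\infty).\]
The modification along $\sigma$ does not affect these components.

The variety $\mc{Y}:=\mc{Y}'\times_B\mc{Y}''$ is flat over $B$ with normal fibers, so it is normal. By Remark \ref{rem:lift}, the family $\mc{E}'\oplus\mc{E}''\oplus\mc{O}^{\oplus(n-4)}$ defines a morphism $\mc{Y}\to\mc{T}$. As the determinant is fixed, $\psi_2$ is the K\"unneth component of $\mr{ch}_2$ itself, so it pulls back to $\psi'+\psi''$. Thus the restriction of $\omega$ to $\mc{Y}_\infty$ is
\[\sum_s\lambda_s\big(\psi'(a_s)+\psi''(a_s)\big)\big(\psi'(b_s)+\psi''(b_s)\big).\]
This class is the specialization of a class on $\mc{Y}_0=\mc{Y}'_0\times\mc{Y}''_0$. By the K\"unneth formula it lies in $H^*(\mc{Y}'_\infty)^{T_1}\otimes H^*(\mc{Y}''_\infty)^{T_1}$, so it is killed by $(T_1-1)\otimes1$. But this operator sends it to $\lambda_1\psi''(a_1)\psi'(a_1)$, and $\psi''(a_1)\psi'(a_1)\ne0$. Hence $\lambda_1=0$. This proves the theorem.
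\end{proof}

\begin{rem}
The failure is not caused by the normalization in the definition of $\mc{U}$. The specialization morphism of the closure itself factors through $H^*(U)$, so its image does not contain any $\theta_s$ either.
\end{rem}

\end{document}
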